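\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbE{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\SW{\mathrm{SW}}
\def\MSW{\mathrm{MSW}}
\DeclareMathOperator{\dist}{dist}

\begin{document}


\title[]{Sliced Wasserstein distances at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the endpoint case of the sharp comparison between Wasserstein and sliced Wasserstein distances, answering a question of Zighem. We also show that, in dimensions three and higher, it fails by essentially the square root of a logarithm if the slices are compared in $W_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on the closed unit ball $B$ of $\bbR^d$, $d\geq2$, and let $W_p$ be the Wasserstein distance of order $p$. Write $\mu^\theta$ for the image of $\mu$ under $x\mapsto x\cdot\theta$ and $\sigma$ for normalized surface measure on $S^{d-1}$, and put
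\[
\SW_{q,r}(\mu,\nu)=\big\|W_q(\mu^\theta,\nu^\theta)\big\|_{L^r(d\sigma(\theta))}.
\]
The sliced distance $\SW_p=\SW_{p,p}$ and the max-sliced distance $\MSW_p=\SW_{p,\infty}$ are at most $W_p$. H\"older estimates in the other direction go back to Hahn and Quinto \cite{HQ} and Bonnotte \cite{Bo}. For $p=1$ the best exponents were found in \cite{BG}, \cite{CFMW} and \cite{NS}. The general result is due to Zighem (Theorem 1.1 and Remark 3.6 in \cite{Z}):

\begin{theorem}\label{known}
Suppose $1\leq p<\infty$ and $1\leq q,r\leq\infty$. Put $p_r=2+(d-2)/\min\{r,2\}$ and $s=\SW_{q,r}(\mu,\nu)$. Then
\[
W_p(\mu,\nu)\lesssim s^{1/\max\{p,p_r\}}\ \text{ if }p\neq p_r,\qquad
W_p(\mu,\nu)^p\lesssim s\log(e+1/s)\ \text{ if }p=p_r,
\]
and the powers of $s$ cannot be increased.
\end{theorem}

\noindent For $\SW_p$ and for $\MSW_p$ the exceptional value is
\[
p=\frac{d+2}{2},
\]
and from now on $p$ has this value. In the plane it corresponds to the quadratic cost. Whether the logarithm is needed for this $p$ is left open in \cite[\S5]{Z}. Although $q$ plays no role in Theorem \ref{known}, the answer turns out to depend on it. Our main result removes the logarithm whenever $q>1$, so that the optimal exponents for $\SW_p$ and $\MSW_p$ are attained in the one remaining case.

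\begin{theorem}\label{main}
Suppose $d\geq2$ and $q>1$. Then
\[
W_p(\mu,\nu)^p\leq C(d,q)\,\SW_{q,2}(\mu,\nu).
\]
In particular $W_p^p\lesssim\SW_p\leq\MSW_p$, and $W_2^2\lesssim\SW_2$ in the plane.
\end{theorem}

When $q=1$ we remove half of the logarithm:

\begin{theorem}\label{upper}
Suppose $d\geq2$ and $s=\SW_{1,2}(\mu,\nu)>0$. Then
\[
W_p(\mu,\nu)^p\leq C(d)\,s\,\big(\log(e+1/s)\big)^{1/2}.
\]
\end{theorem}

\noindent For $d\geq3$ the power $1/2$ is best possible, even if the average over directions is replaced by a supremum:

\begin{theorem}\label{lower}
Suppose $d\geq3$. There are $c(d)>0$ and arbitrarily small $s>0$ for which some probability measures $\mu,\nu$ on $B$ satisfy
\[
\MSW_1(\mu,\nu)\leq s,\qquad
W_p(\mu,\nu)^p\geq c(d)\,s\,\frac{(\log(1/s))^{1/2}}{(\log\log(1/s))^{2}}.
\]
\end{theorem}

In \S2 we establish three lemmas, the first two for the upper bounds and the third for the example. Theorems \ref{main}, \ref{upper} and \ref{lower} are deduced from them in \S3. In \S4 we record what remains open and the sources of the methods.

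\section{Three lemmas}

Implied constants depend only on $d$ and on any exponents or orders of differentiation that appear. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Fix a smooth even function $\Phi$ on $\bbR$ which equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and is nonincreasing on $[0,\infty)$. Put $\Phi_0=\Phi$ and $\Phi_j(\tau)=\Phi(2^{-j}\tau)-\Phi(2^{1-j}\tau)$ for $j\geq1$.

\begin{lemma}\label{potential}
Suppose $\mu\neq\nu$. There is a real $u\in C_c^\infty(B(0,3))$ with $|u|\lesssim1$ and
\[
\int u\,d(\nu-\mu)\geq\tfrac12W_p(\mu,\nu)^p
\]
such that $v=(-\Delta)^{p/2}u$ satisfies
\begin{equation}\label{vbounds}
\|v\|_2+\|v\|_4+\big\||x|v\big\|_2\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By Kantorovich duality there are continuous $\varphi,\psi$ on $B$ with
\[
\psi(y)-\varphi(x)<|x-y|^p,\qquad\int\psi\,d\nu-\int\varphi\,d\mu\geq\tfrac12W_p(\mu,\nu)^p.
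\]
For $x\in\bbR^d$ let $\alpha(x,t)$ be the infimum of $\varphi$, and $\beta(x,t)$ the supremum of $\psi$, over $B\cap B(x,t)$, with the usual conventions for the empty set. Then $\beta(x,t)\leq\alpha(x,t)+(2t)^p$. Define
\[
\ell(x)=\sup\{t:\beta(x,t)\leq\alpha(x,t)\}.
\]
This function is positive, $1$-Lipschitz, and at least $|x|-1$. Since $\max\psi>\min\varphi$, it is at most $|x|+1$. Put
\[
c(x)=\max\big\{\alpha(x,2\ell(x)),\,\beta(x,\ell(x)/2)\big\}.
\]
Then $\psi\leq c(x)\leq\varphi$ on $B\cap B(x,\ell(x)/2)$, and $\alpha(x,2\ell(x))\leq c(x)\leq\beta(x,2\ell(x))$. If $|x-x'|\leq\ell(x)$, it follows that both $c(x)$ and $c(x')$ lie in $[\alpha(x,5\ell(x)),\beta(x,5\ell(x))]$, whence
\begin{equation}\label{cdiff}
|c(x)-c(x')|\leq(10\ell(x))^p.
\end{equation}

Take a Whitney partition of unity \cite[Theorem 1.4.10]{H}: the functions $\chi_i\geq0$ have boundedly overlapping supports contained in balls $B(x_i,\ell(x_i)/2)$, and $|\nabla^k\chi_i|\lesssim\ell(x_i)^{-k}$. The function $u_0=\sum c(x_i)\chi_i$ lies between $\psi$ and $\varphi$ on $B$. By \eqref{cdiff}, $|\nabla^ku_0|\lesssim\ell^{p-k}$ for $k\geq1$. Let $u$ be the product of $u_0-u_0(0)$ and a fixed cutoff which equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. As $1\leq\ell\leq4$ between these balls, we have $|u|\lesssim1$ and
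\begin{equation}\label{uder}
|\nabla^ku|\lesssim\ell^{p-k}\,1_{B(0,3)},\qquad k\geq1.
\end{equation}
Only \eqref{vbounds} remains to be checked.

Let $\delta_hu(x)=2u(x)-u(x+h)-u(x-h)$. The operator $\delta_h^d$ has symbol $(2-2\cos h\cdot\xi)^d$ and $0<p<2d$, so $v$ is a constant multiple of $\int\delta_h^du\,|h|^{-d-p}\,dh$. Also
\[
|\delta_h^du(x)|\lesssim|h|^k\int_{-d}^d|\nabla^ku(x+th)|\,dt\qquad\text{for }k=1\text{ and }k=2d.
\]
If $\ell(x)\geq2d|h|$, then $\ell\geq d|h|$ on the segment of integration and we take $k=2d$. Otherwise $\ell\leq3d|h|$ there and we take $k=1$. With $\kappa(t)=\min\{t^{p-1},t^{p-2d}\}$, \eqref{uder} now gives, for $g\geq0$,
\[
\int|v|\,g\lesssim\int_{B(0,3)}\int_{-d}^d\int_{\bbR^d}\kappa\Big(\frac{\ell(y)}{|h|}\Big)g(y-th)\,\frac{dh}{|h|^d}\,dt\,dy.
\]
Since $|h|^{-d}\kappa(1/|h|)\lesssim(1+|h|)^{-d-(p-1)}$, the inner integral is controlled by the Hardy--Littlewood maximal function of $g$ at $y$. By duality $\|v\|_2+\|v\|_4\lesssim1$. Finally, the integral formula for $v$ shows that $|v(x)|\lesssim|x|^{-d-p}$ for $|x|\geq4$.
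\end{proof}

With this $v$, and for $j\geq1$, $\theta\in S^{d-1}$ and $y\in B$, define
\begin{align*}
A_j(\theta,y)&=\int_0^\infty\Phi_j(\tau)\,\widehat v(\tau\theta)\,e^{i\tau y\cdot\theta}\,\tau^{d/2-1}\,d\tau,\\
b_j(\theta)&=\int_0^\infty\Phi_j(\tau)\,|\widehat v(\tau\theta)|\,\tau^{d/2-1}\,d\tau.
\end{align*}
The Cauchy--Schwarz inequality and Plancherel's theorem in polar coordinates give
\begin{equation}\label{bsum}
\sum_j\|b_j\|_{L^2(\sigma)}^2\lesssim\|v\|_2^2\lesssim1.
\end{equation}

\begin{lemma}\label{maximal}
Let $A^*=\sup_J|\sum_{j=1}^JA_j|$ and suppose $2<Q<\infty$. Then
\[
\int\|A^*(\theta,\cdot)\|_{L^Q(\mu)}^2\,d\sigma(\theta)\lesssim1.
\]
\end{lemma}

\begin{proof}
For $k\geq1$ divide the faces of $[-1,1]^d$ into dyadic cubes of side $2^{-k}$ and project these radially onto the sphere. Call the images $k$-cells, and let $\cE_k$ be the corresponding conditional expectation. Let $\cE_0$ be the mean over the sphere, $\cE_k=0$ for $k<0$, and $D_k=\cE_k-\cE_{k-1}$. We claim that, for each $y\in B$ and $m\in\bbZ$,
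\begin{equation}\label{orth}
\sum_j\|D_{j+m}A_j(\cdot,y)\|_{L^2(\sigma)}^2\lesssim2^{-|m|/4}.
\end{equation}

Translation by $y$ preserves \eqref{vbounds}, so we may take $y=0$. Write $A_j[w]$ for $A_j(\cdot,0)$ with $w$ in place of $v$, and $a_j(w)$ for the $L^2$ norm of $\widehat w$ on $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. As in \eqref{bsum},
\[
\|A_j[w]\|_2\lesssim a_j(w),\qquad\|\nabla_\theta A_j[v]\|_2\lesssim2^j\sum_ia_j(x_iv).
\]
For $m\geq0$ the claim follows from the second estimate and the Poincar\'e inequality on cells.

Suppose $m<0$ and $k=j+m\geq0$, and put $\rho=2^{m/4}$. Write $v=v_0+\sum_{i=1}^dx_iv_i$, where $v_0=v1_{\{|x|<\rho\}}$ and $v_i=x_i|x|^{-2}v1_{\{|x|\geq\rho\}}$. By \eqref{vbounds},
\[
\|v_0\|_2\lesssim\rho^{d/4}\leq\rho^{1/2},\qquad\|v_i\|_2\lesssim\rho^{-1}.
\]
Let $g$ be a unit vector in the range of $D_k$. Multiplying $g$ by
\[
\min\big\{1,\,2^k\rho^{-1}\dist(\theta,\text{boundaries of the $k$-cells})\big\}
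\]
(or by $1$ if $k=0$) produces a Lipschitz function $\tilde g$ with $\|g-\tilde g\|_2\lesssim\rho^{1/2}$ and $\|\nabla\tilde g\|_2\lesssim2^k/\rho$. An integration by parts shows that
\begin{align*}
\Big|\int A_j[x_iv_i]\,\tilde g\,d\sigma\Big|
&=C\Big|\int_{\bbR^d}\Phi_j(|\xi|)\,|\xi|^{-d/2}\,\tilde g(\xi/|\xi|)\,\partial_i\widehat{v_i}(\xi)\,d\xi\Big|\\
&\lesssim2^{k-j}\rho^{-1}a_j(v_i)=\rho^3a_j(v_i).
\end{align*}
Therefore
\[
\|D_kA_j[v]\|_2\lesssim\rho^{1/2}a_j(v)+a_j(v_0)+\rho^3\sum_{i=1}^da_j(v_i).
\]
Squaring and summing in $j$ completes the proof of \eqref{orth}.

Next, $|D_kA_j(\theta,y)|\leq(\cE_k+\cE_{k-1})b_j(\theta)$ for every $y$. Combining this and \eqref{bsum} with the $\mu$-integral of \eqref{orth}, we obtain from H\"older's inequality
\begin{equation}\label{orthQ}
\sum_j\int\|D_{j+m}A_j\|_{L^Q(\mu)}^2\,d\sigma\lesssim2^{-|m|/(2Q)}.
\end{equation}

Now let $d_k(\theta,y)$ be martingale differences in $\theta$ for our filtration, and put $M_n^*=\max_{l\leq n}|\sum_{k\leq l}d_k|$. Burkholder's square function inequality \cite{Bu}, applied for each $y$, and Minkowski's inequality give, for every bounded stopping time $T$,
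\[
\int\|M_T^*\|_{L^Q(\mu)}^Q\,d\sigma\lesssim\int\Big(\sum_{k\leq T}\|d_k\|_{L^Q(\mu)}^2\Big)^{Q/2}d\sigma.
\]
A cell occupies a fixed proportion of its parent, so for $k\geq1$ the $k$th summand is at most a constant times its image under $\cE_{k-1}$. Lenglart's inequality \cite{L} says that if $X_n\geq0$ is adapted, $Y_n$ is predictable and increasing, and $\bbE X_T\leq\bbE Y_T$ for all bounded stopping times, then $\bbE\sup X_n^a\lesssim\bbE\sup Y_n^a$ for $0<a<1$. Taking $a=2/Q$ we get
\[
\int\|M_\infty^*\|_{L^Q(\mu)}^2\,d\sigma\lesssim\sum_k\int\|d_k\|_{L^Q(\mu)}^2\,d\sigma.
\]
Apply this, for each $m$, to the differences $D_{j+m}A_j$. Since
\[
A^*\leq\sum_{m\in\bbZ}\sup_J\Big|\sum_{j=1}^JD_{j+m}A_j\Big|,
\]
the lemma follows from \eqref{orthQ}.
\end{proof}

The last lemma provides a function with small projections which oscillates at a different frequency above each of many disjoint sets. Here $d\geq3$, $n=d-1$, and $x=(x',x_d)\in\bbR^n\times\bbR$. Let $\lambda$ be a large power of $2$ and put
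\[
J=\lfloor\lambda/\log\lambda\rfloor,\qquad r_j=\lambda^{-10j},\qquad R_j=\lambda^{20j}.
\]

\begin{lemma}\label{model}
There are disjoint sets $\Omega_1,\dots,\Omega_J\subset[0,1]^n$ with $|\Omega_j|\approx1/\lambda$, and a random real Schwartz function $f$ on $\bbR^d$ with integral zero, such that almost surely
\begin{enumerate}
\item[(a)] $f(x)=0$ unless $x'\in[-3,3]^n$, and each Schwartz seminorm of $f$ is $\lesssim R_J^C$, with constants depending on the seminorm;
\item[(b)] $|\int\varphi(x_d+\eta\cdot x')f(x)\,dx|\lesssim(1+|\eta|)^{-d}\log\lambda$ for all $\eta\in\bbR^n$ and all $1$-Lipschitz $\varphi$.
\end{enumerate}
Moreover, the functions $V_k(x')=\bbE\int|\partial_d^kf(x',t)|^2\,dt$, $k\geq0$, satisfy
\begin{enumerate}
\item[(c)] $V_0\gtrsim\lambda R_j^{2p}$ on $\Omega_j$;
\item[(d)] $\int_{\Omega_j^*}V_k\lesssim R_j^{2p+2k}$, where $\Omega_j^*$ is the $r_j/2$-neighborhood of $\Omega_j$.
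\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{kernel} we mean a function $H(\tau,\eta)$ which, for each $\eta$, is the Fourier transform in $\tau\in\bbR$ of a nonnegative measure of mass $H(0,\eta)\leq1$. Products of kernels are kernels. Write $\|\cdot\|_A$ for the total variation of the inverse Fourier transform in $\tau$. This norm is submultiplicative and dilation invariant, and
\begin{equation}\label{shift}
\|\Phi(\tau/T)(e^{-i\tau t}-e^{-i\tau t'})\|_A\lesssim\min\{1,T|t-t'|\}.
\end{equation}
If $H$ is random, $\tau>0$, and
\[
\bbE\,H(\tau,\eta)\overline{H(\tau,\eta')}=\int e^{-i\tau X\cdot(\eta-\eta')}\,d\mathfrak m(X),
\]
we call the nonnegative measure $\mathfrak m$ the \emph{spectrum} of $H$ at $\tau$. The spectrum of a product of independent factors is the convolution of their spectra. We will build $f$ from kernels whose spectra visit $\Omega_j$ when $\tau\approx R_j$ and essentially avoid it afterwards.

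\smallskip
\noindent\emph{Step 1: kernels in one variable.}
In this step $\eta\in\bbR$, and $\|\eta\|=\dist(\eta,\bbZ)$. Let $L$ be the $1$-periodic function with $L(0)=0$ and $L(\eta)=\log(\eta/(1-\eta))$ on $(0,1)$. Let $w(\eta)=\min\{1,(\lambda\|\eta\|)^{-1}\}$. This function is $\lambda$-Lipschitz and has mean $\lesssim\lambda^{-1}\log\lambda$. Fix an even Schwartz probability density $\gamma$ with $\widehat\gamma$ supported in $[-1,1]$, and write $\gamma_T(\eta)=T\gamma(T\eta)$. Put
\[
2^I=\lambda^2,\qquad h=\lambda^{-4},\qquad\chi=\gamma_\lambda*1_{[-1/2,1/2]},\qquad S=\gamma_\lambda*\operatorname{sgn}\cos.
\]
Let $\xi_m$, $m\in\bbZ$, be independent and uniform on $[0,\lambda^{-3}]$, and let $\Delta$ be a parameter with $|\Delta|\leq7\lambda$. Define kernels
\begin{align*}
g_l(\tau,\cdot)&=\gamma_{\lambda2^l}*e^{-i\tau L},\qquad0\leq l\leq I,\\
\Gamma(\tau,\eta)&=\cos\tau-iS(\eta)\sin\tau,\\
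P(\tau,\eta)&=\sum_{m\in\bbZ}\big(1-w(hm)\big)\,\chi(\eta/h-m)\,e^{-i\tau[L(hm)+\xi_m+\Delta(\eta-hm)]}.
\end{align*}

Since $|L'(\eta)|\leq2/\|\eta\|$, for $T\geq1$ we have
\begin{equation}\label{Llip}
\min\{1,T|L(\eta+t)-L(\eta)|\}\lesssim T|t|/\|\eta\|.
\end{equation}
With \eqref{shift} this gives
\[
\|\Phi(\tau/2^l)(g_{l'}-e^{-i\tau L})\|_A\lesssim w(\eta)\qquad\text{for }l\leq l'.
\]
Only terms with $\|hm\|>1/\lambda$ occur in $P$, and
\[
\sum_m\chi(\eta/h-m)=1,\qquad\sum_m\chi(\eta/h-m)|\eta-hm|\lesssim h.
\]
Hence $P(0,\eta)=1-w(\eta)+O(\lambda h)$, and \eqref{Llip} at the points $hm$ gives
\[
\big\|\Phi(\tau/\lambda^2)\big(P-P(0,\eta)e^{-i\tau L}\big)\big\|_A\lesssim\lambda^3h+\lambda^{-1}\lesssim\lambda^{-1}.
\]
Using also $\gamma_\lambda*|L|\lesssim\log\lambda$, we conclude that for each $\eta$
\begin{multline}\label{cost}
\|\Phi(\lambda\tau)(1-g_0)\|_A+\sum_{l<I}\|\Phi(\tau/2^l)(g_l-g_{l+1})\|_A+\|\Phi(\tau/2^I)(g_I-P)\|_A\\
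\lesssim\big(1-P(0,\eta)+\lambda^{-1}\big)\log\lambda.
\end{multline}
Similarly $\|\Phi(\lambda\tau)(1-\Gamma)\|_A\lesssim1/\lambda$.

Now translate the $g_l$ and $P$ in $\eta$ by one random variable, uniform on $[0,1]$, and translate $\Gamma$ by another, uniform on $[0,2\pi]$, all choices being independent. The kernels become stationary, and their spectra at $\tau>0$ have the following properties.
\begin{enumerate}
\item[(S1)] The spectrum of $g_l$ is supported in $|X|\leq\lambda2^l/\tau$. For $\tau\leq1$ it has an atom of mass $\gtrsim1$ at $0$. For $\tau\geq1$ it gives $[-3,3]$ mass $O(\tau^{-M})$ for every $M$.
\item[(S2)] The spectrum of $\Gamma$ is supported in $|X|\leq\lambda/\tau$ and has mass at least $1-C/\lambda$. For $1/2\leq\tau\leq1$ it has an atom of mass $\gtrsim1$ at $1/\tau$.
\item[(S3)] The spectrum of $P$ is supported in $|X-\Delta|\leq\lambda^5/\tau$. For $\tau\geq\lambda^4$ it dominates the translate by $\Delta$ of a measure which does not depend on $\Delta$ and has mass at least $1-C\lambda^{-1}\log\lambda$.
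\end{enumerate}
The statements about supports follow from the support of $\widehat\gamma$. The spectrum of $g_l$ consists of masses $|c_m|^2\,\widehat\gamma(2\pi m/(\lambda2^l))^2$ at the points $2\pi m/\tau$, where, with $Y(t)=e^t/(1+e^t)$,
\[
c_m=\int_0^1e^{-i\tau L(\eta)+2\pi im\eta}\,d\eta=\int_{\bbR}e^{-i(\tau t-2\pi mY(t))}\,Y'(t)\,dt.
\]
Here $c_0=\pi\tau/\sinh\pi\tau$. Since $Y'$ is a Schwartz function with $0<Y'\leq1/4$, repeated integration by parts gives $c_m=O(\tau^{-M})$ when $|2\pi m|\leq3\tau$. This proves (S1). Property (S2) follows from the Fourier series of $\operatorname{sgn}\cos$ and the fact that $1-S^2$ has mean $O(1/\lambda)$.

For (S3), split $P$ into its expectation with respect to the $\xi_m$ and the remainder. The two parts are stationary and uncorrelated, so their spectra add. The remainder has covariance
\[
e^{-i\tau\Delta(\eta-\eta')}\big(1-|\bbE e^{-i\tau\xi_0}|^2\big)\Big(h\sum_{m=1}^{1/h}(1-w(hm))^2\Big)\int\chi\Big(t+\frac{\eta-\eta'}h\Big)\chi(t)\,dt.
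\]
It remains to note that $|\bbE e^{-i\tau\xi_0}|\leq2\lambda^3/\tau$ and $\int\chi^2\geq1-C/\lambda$.

\smallskip
\noindent\emph{Step 2: the sets $\Omega_j$.}
Let $\Lambda_j=10\lambda r_j\bbZ$, $\rho=\lambda^{-2}$, and
\[
Z=\{z\in[0,1]:\dist(z,\Lambda_j)\geq3r_j\text{ for }1\leq j\leq J\}.
\]
Then $|Z|\geq1-CJ/\lambda\geq3/4$. Let $\Lambda_j'$ consist of the $b\in\Lambda_j$ such that $Z$ fills at least half of $[b-5\lambda r_j,b+5\lambda r_j]$. Define $\Omega_j$ by the conditions
\[
\dist(x_1,\Lambda_j')\leq r_j/2,\qquad x_2\in10\rho\bbZ+[1.4\rho,1.6\rho],\qquad x_2,\dots,x_n\in[\tfrac14,\tfrac34].
\]
Then $|\Omega_j|\approx1/\lambda$. If $x'\in\Omega_j$ and $i<j$, then $x_1$ is within $6\lambda r_j\leq r_i$ of $Z$, so $x'\notin\Omega_i$.

Choose the following independently and uniformly: $z\in Z$; $\zeta_j\in[-r_j,r_j]$; $y_2$ in $\{t\in[0,1]:\dist(t,10\rho\bbZ)\leq\rho/4\}$; and $y_3,\dots,y_n\in[0,1]$. Let $z_j$ be $\zeta_j$ plus the point of $\Lambda_j$ nearest to $z$. Thus $|z_j-z|\leq6\lambda r_j$, and $z_j$ has density at least $\lambda$ on the $r_j$-neighborhood of $\Lambda_j'$. Put $z_{J+1}=z_J$ and $y=(z_1,y_2,\dots,y_n)$.

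\smallskip
\noindent\emph{Step 3: the function $f$.}
Now $\eta\in\bbR^n$. For each $j\leq J$ take an independent copy of the randomness in Step 1, let $\Delta=(z_{j+1}-z_j)/r_j$, and put
\begin{gather*}
g_l^j=g_l(\tau/R_j,r_jR_j\eta_1),\qquad P^j=P(\tau/R_j,r_jR_j\eta_1),\\
\Gamma^j=\Gamma(\tau/R_j,\rho R_j\eta_2),\qquad\Pi_j=e^{-i\tau y\cdot\eta}\prod_{k<j}P^k\Gamma^k.
\end{gather*}
Condition for the moment on the choices of Step 2. The spectra of $g_l^j$ and $P^j$ at $\tau$ are those of $g_l$ and $P$ at $\tau/R_j$, dilated by $r_j$ and placed on the first axis. That of $\Gamma^j$ is dilated by $\rho$ and placed on the second axis. By (S2) and (S3), for $\tau\geq R_j/\lambda$ the spectrum of $\Pi_j$ is supported where
\begin{equation}\label{where}
|X_1-z_j|\leq r_j/\lambda,\qquad|X_2-y_2|\leq\rho/\lambda,\qquad X_k=y_k\ \ (k\geq3).
\end{equation}

Let $H_0,\dots,H_K$ be the list
\[
\Pi_1,\ \Pi_1g_0^1\Gamma^1,\dots,\Pi_1g_I^1\Gamma^1,\ \Pi_2,\ \Pi_2g_0^2\Gamma^2,\dots,\Pi_Jg_I^J\Gamma^J,\ \Pi_{J+1}.
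\]
To the passage from $H_{k-1}$ to $H_k$ attach a frequency $T_k$, the frequencies between $\Pi_j$ and $\Pi_{j+1}$ being, in order, $R_j/\lambda,R_j,2R_j,\dots,2^IR_j$. Define
\begin{align*}
G&=\sum_{k=1}^{K-1}\big(\Phi(\tau/T_{k+1})-\Phi(\tau/T_k)\big)H_k\\
&=\Phi(\tau/T_K)H_K-\Phi(\tau/T_1)H_0+\sum_{k=1}^K\Phi(\tau/T_k)(H_{k-1}-H_k).
\end{align*}
The weights in the first line are nonnegative and have sum at most $1$. We call $H_k$ \emph{active} at $\tau$ if its weight is nonzero, which requires $T_k\leq|\tau|\leq2T_{k+1}$. The second line and \eqref{cost} give
\begin{equation}\label{Gnorm}
\|G(\cdot,\eta)\|_A\lesssim1+\log\lambda\sum_{j=1}^J\Pi_j(0,\eta)\big(1-P^j(0,\eta)+\lambda^{-1}\big)\lesssim\log\lambda,
\end{equation}
because $\Pi_j(0,\eta)P^j(0,\eta)=\Pi_{j+1}(0,\eta)$ and $J\leq\lambda$.

Fix a nonzero real Schwartz function $a$ on $\bbR^n$ with $\widehat a$ supported in the unit ball, and define $f$ by
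\[
\widehat f(\tau\eta,\tau)=i\tau\,a(\eta)\,G(\tau,\eta).
\]
The function $G$ is supported in $1\leq|\tau|\leq2\lambda^2R_J$, each of its derivatives is $\lesssim R_J^C$, and $G(-\tau,\eta)=\overline{G(\tau,\eta)}$. So $f$ is real, has integral zero, and obeys the seminorm bounds in (a). The image of $f\,dx$ under $x\mapsto x_d+\eta\cdot x'$ is the derivative of a function of $L^1$ norm $|a(\eta)|\,\|G(\cdot,\eta)\|_A$. Thus \eqref{Gnorm} gives (b).

\smallskip
\noindent\emph{Step 4: the location of $f$.}
For $\tau>0$ the Fourier transform of $f$ in $x_d$ alone is a constant multiple of $\tau^{n+1}\int a(\eta)G(\tau,\eta)e^{i\tau\eta\cdot x'}\,d\eta$. As $n+3=2p$, Plancherel's theorem gives
\begin{equation}\label{Vk}
V_k(x')=C\int_0^\infty\tau^{2p+2k}\,e_\tau(x')\,\frac{d\tau}\tau.
\end{equation}
Here $e_\tau$ is the spectrum of $G$ at $\tau$, averaged over the choices of Step 2 and convolved with the probability density $c\tau^n|\widehat a(\tau x')|^2$, which is supported in $|x'|\leq1/\tau$. We have $\int e_\tau\leq1$. By convexity, $e_\tau$ is at most the sum of the corresponding functions for the active kernels. So (S1)--(S3) and \eqref{where} show that $V_0$ vanishes outside $[-3,3]^n$, which completes (a).

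Suppose $1.4\leq R_j/\tau\leq1.6$. Then $G=\Pi_jg_0^j\Gamma^j$. By (S1)--(S3), its conditional spectrum dominates the translate by
\[
(z_j,\ y_2+\rho R_j/\tau,\ y_3,\dots,y_n)
\]
of a measure which does not depend on the choices of Step 2. That measure has mass $\gtrsim(1-C\lambda^{-1}\log\lambda)^J\gtrsim1$, and it is supported in $[-r_j/\lambda,r_j/\lambda]\times[-\rho/\lambda,\rho/\lambda]\times\{0\}$. Averaging over the independent variables $z_j,y_2,\dots,y_n$ gives $e_\tau\gtrsim\lambda$ on $\Omega_j$. Now (c) follows from \eqref{Vk}.

For (d) it suffices to show that $\int_{\Omega_j^*}e_\tau\lesssim(R_j/\tau)^M$ for $\tau>2R_j$ and every $M$. On $\Omega_j^*$ we have $\dist(x_1,\Lambda_j)\leq r_j$ and $\dist(x_2,10\rho\bbZ)\geq\rho$, while $1/\tau\leq r_j/\lambda$. At most two kernels are active, and they are of the following three kinds.

The first kind is $\Pi_jg_l^j\Gamma^j$ with $2^l\leq2\tau/R_j$. On its spectrum $X_1=z_j+r_j(X+O(1/\lambda))$, where $X$ comes from the spectrum of $g_l$, so that $|X|\leq2\lambda$. Since $z_j$ is within $r_j$ of $\Lambda_j$, whose spacing is $10\lambda r_j$, only $|X|\leq3$ contributes on $\Omega_j^*$. Then (S1) gives the required bound.

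The second is $\Pi_{j+1}$, which is active only if $\tau\geq\lambda^2R_j$. On its spectrum $|X_2-y_2|\leq2\rho/\lambda$, so it contributes nothing.

The third is $\Pi_ig_l^i\Gamma^i$ or $\Pi_{i+1}$ with $i>j$. When such a kernel is active, $|X_1-z|\lesssim\lambda^3r_i\leq\lambda^{-7}r_j$ on its spectrum. Since $z\in Z$, it too contributes nothing.
\end{proof}

\section{Proofs of the theorems}

\noindent{\it Proof of Theorem \ref{main}:}
We may assume that $\mu\neq\nu$ and $1<q<2$. Let $Q$ be the exponent conjugate to $q$, and let $u,v$ be as in Lemma \ref{potential}. For $j\geq0$ put
\[
U_j(\theta,t)=\int_0^\infty\Phi_j(\tau)\,\widehat u(\tau\theta)\,e^{i\tau t}\,\tau^{d-1}\,d\tau,\qquad U=\sum_{j\geq0}U_j.
\]
By Fourier inversion $u(x)=C\int U(\theta,x\cdot\theta)\,d\sigma(\theta)$, so
\begin{equation}\label{ridge}
W_p(\mu,\nu)^p\lesssim\int\Big|\int U(\theta,\cdot)\,d(\nu^\theta-\mu^\theta)\Big|\,d\sigma(\theta).
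\end{equation}
We have $|\partial_tU_0|\lesssim\|u\|_1\lesssim1$. Since $d-p=d/2-1$, for $j\geq1$ we have
\begin{equation}\label{Uj}
\partial_tU_j(\theta,y\cdot\theta)=iA_j(\theta,y),\qquad|\partial_t^kU_j|\lesssim2^{j(k-1)}b_j(\theta)\quad(k=0,1,2).
\end{equation}
Let $t=y\cdot\theta$ with $y\in B$, and let $t'\in\bbR$. If $2^j|t'-t|\leq1$, Taylor's formula gives
\[
U_j(\theta,t')-U_j(\theta,t)=(t'-t)\big(iA_j(\theta,y)+O(2^j|t'-t|\,b_j(\theta))\big).
\]
For the other $j\geq1$ we use $|U_j|\lesssim2^{-j}b_j$. Summing in $j$, we find
\[
|U(\theta,t')-U(\theta,t)|\lesssim|t'-t|\,\big(1+\sup_jb_j(\theta)+A^*(\theta,y)\big).
\]
Note that $A^*(\theta,y)$ depends on $y$ only through $t$. Integrate against a $W_q$-optimal coupling of $\mu^\theta$ and $\nu^\theta$. By H\"older's inequality the inner integral in \eqref{ridge} is
\[
\lesssim W_q(\mu^\theta,\nu^\theta)\,\big(1+\sup_jb_j(\theta)+\|A^*(\theta,\cdot)\|_{L^Q(\mu)}\big).
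\]
The second factor has $L^2(\sigma)$ norm $\lesssim1$ by \eqref{bsum} and Lemma \ref{maximal}. The Cauchy--Schwarz inequality finishes the proof.

\medskip
\noindent{\it Proof of Theorem \ref{upper}:}
By \eqref{Uj}, for $j\geq1$,
\[
\Big|\int U_j(\theta,\cdot)\,d(\nu^\theta-\mu^\theta)\Big|\lesssim b_j(\theta)\min\{W_1(\mu^\theta,\nu^\theta),2^{-j}\}.
\]
So \eqref{ridge} and \eqref{bsum} give
\[
W_p(\mu,\nu)^p\lesssim s+\Big(\sum_{j\geq1}\min\{s,2^{-j}\}^2\Big)^{1/2}\lesssim s\,\big(\log(e+1/s)\big)^{1/2}.
\]

\medskip
\noindent{\it Proof of Theorem \ref{lower}:}
We superpose many sheared copies of the function in Lemma \ref{model}. Let $D=3d$ and $N=R_J^{C_0}$. Only a bounded number of the seminorms in (a) will be used, and the integer $C_0=C_0(d)$ is chosen so that $N$ is much larger than each factor $R_J^C$ below. For $m\in\{1,\dots,N\}^n$ choose independently a copy $f_m$ of $f$, a uniform sign $\epsilon_m$, and a uniform $t_m\in[-DN,DN]$. Put
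\[
F(x)=N^2\sum_m\epsilon_m\,f_m(x',Nx_d+m\cdot x'-t_m).
\]
If $\varphi$ is $1$-Lipschitz, a change of variables and (b) give
\[
\Big|\int\varphi(x_d+\eta\cdot x')F(x)\,dx\Big|\lesssim\sum_m(1+|N\eta-m|)^{-d}\log\lambda\lesssim\log\lambda.
\]
By scaling and continuity it follows that
\begin{equation}\label{proj}
\Big|\int\varphi(x\cdot\theta)F(x)\,dx\Big|\lesssim\log\lambda\qquad\text{for all }\theta\in S^{d-1}.
\end{equation}

Put $\omega_j=NR_j$ and let $x\in\Omega_j\times[-1,1]$. The last argument of $f_m$ is uniformly distributed on an interval of length $2DN$ containing $[-N,N]$. Hence, by (a) and (c),
\[
\bbE F(x)^2=\frac{N^{n+3}}{2D}\big(V_0(x')+O(1)\big)\gtrsim\lambda\omega_j^{2p}.
\]
Also
\[
\bbE F(x)^4\leq3\big(\bbE F(x)^2\big)^2+N^{n+7}R_J^C\leq4\big(\bbE F(x)^2\big)^2,
\]
where we have used $n+7<2(n+3)$, that is, $d\geq3$. By the Paley--Zygmund inequality,
\begin{equation}\label{large}
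|F(x)|\geq c\lambda^{1/2}\omega_j^p\quad\text{with probability at least }1/16.
\end{equation}

For all $x\in\bbR^d$ and $|\alpha|\leq d+1$, the chain rule and (a) give
\[
\bbE|\partial^\alpha F(x)|^2\lesssim N^{2p+2|\alpha|}\big(V_{|\alpha|}(x')+N^{-2}R_J^C\big).
\]
Let $F_j^*(x)$ be the supremum of $|\nabla F|$ on $B(x,1/\omega_j)$. Since $1/\omega_j<r_j/2$, Sobolev's inequality on these balls and (d) yield
\[
\bbE\int_{\Omega_j\times[-1,1]}(F_j^*)^2\lesssim\omega_j^{2p+2}\approx|\Omega_j|\,\lambda\,\omega_j^{2p+2}.
\]
Choose $x$ uniformly in $\Omega_j\times[-1,1]$, independently of $F$. By Chebyshev's inequality, with probability at least $1/32$ we have both the bound in \eqref{large} and $F_j^*(x)\leq C\lambda^{1/2}\omega_j^{p+1}$. When this happens,
\[
\delta(x):=\min\big\{1,\dist(x,\{F=0\})\big\}\gtrsim1/\omega_j,
\]
and so $|F(x)|\,\delta(x)^p\gtrsim\lambda^{1/2}$. The $\Omega_j$ are disjoint and have measure $\approx1/\lambda$. We can therefore fix a realization of $F$, with (a) and (b) holding for every $f_m$, such that
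\begin{equation}\label{gain}
\int_{[0,1]^n\times[-1,1]}|F|\,\delta^p\gtrsim J\lambda^{-1/2}\approx\frac{\lambda^{1/2}}{\log\lambda}.
\end{equation}

It remains to pass to probability measures. By (a), $\|F\|_1\leq N^{d+1}$. If $|x_d|>3D$, the last argument of each $f_m$ has modulus at least $N|x_d|/3$, so (a) also gives $\int_{\{|x_d|>3D\}}|x_d||F|\leq1$. Let $\tilde F$ be the image of $F\,dx$ under the nearest point map onto the slab $\{|x_d|\leq3D\}$. This signed measure has total mass zero, is supported in a fixed box, agrees with $F\,dx$ on $\{|x_d|<3D\}$, and still satisfies \eqref{proj}. Form probability measures $\mu$ and $\nu$ by adding the same point mass at $(0,\dots,0,4D)$ to $N^{-d-1}\tilde F^+$ and $N^{-d-1}\tilde F^-$. By Kantorovich duality,
\[
\MSW_1(\mu,\nu)\leq s:=CN^{-d-1}\log\lambda.
\]
A point $x\in[0,1]^n\times[-1,1]$ with $F(x)>0$ is at distance at least $\delta(x)$ from the support of $\nu$. The same holds for $F(x)<0$ and the support of $\mu$. So \eqref{gain} gives
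\[
W_p(\mu,\nu)^p\gtrsim N^{-d-1}\frac{\lambda^{1/2}}{\log\lambda}\approx s\,\frac{\lambda^{1/2}}{(\log\lambda)^2}.
\]
Since $\log(1/s)\approx J\log\lambda\approx\lambda$, the theorem follows on mapping $\mu$ and $\nu$ into $B$ by a fixed dilation and letting $\lambda\to\infty$.

\section{Comments}

\noindent(i) The upper bounds in \cite{Z} use only the distances $W_1(\mu^\theta,\nu^\theta)$. Theorem \ref{lower} shows that for $d\geq3$ no $L^r$ norm of these distances controls $W_p^p$ linearly. It also shows that the constant in Theorem \ref{main} must then blow up as $q\to1$.

\medskip
\noindent(ii) Some questions about the mixed distances are not decided here. A power of $\log\log(1/s)$ separates Theorems \ref{upper} and \ref{lower}. For $d=2$ and $q=1$ we do not know whether any loss is necessary. We have also not treated the endpoint $p=p_r$ of Theorem \ref{known} for $r<2$, which does not arise for $\SW_p$ or $\MSW_p$.

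\medskip
\noindent(iii) Lemma \ref{potential} implies $W_p(\mu,\nu)^p\lesssim\|\mu-\nu\|_{H^{-p}}$. It takes the place of the estimate by the $B^{-p}_{1,1}$ norm in \cite[Theorem 1.3]{Z}. Earlier bounds for transport costs in terms of smooth test functions are due to Rio \cite{R} on the line and to Bo{\l}botowski and Bouchitt\'e \cite{BB} for the quadratic cost. Placing a regular function between two potentials is in the spirit of Ilmanen's insertion lemma \cite{I}.

\medskip
\noindent(iv) The $L^2$ average over directions in \eqref{bsum} is Kaufman's device \cite{K}, and it is applied to sliced distances in \cite{Z}. Comparing Littlewood--Paley pieces with martingale differences, as in Lemma \ref{maximal}, is a standard technique; see for example \cite{JSW}. Superposing randomly translated perturbations with many different normals is the method of Niles-Weed and Shkrob \cite{NS}, who use it at a single frequency.

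\end{document}
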